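\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,longtable}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tL}{\textsf{L}}
\newcommand{\tQ}{\textsf{Q}}
\newcommand{\tE}{\textsf{E}}
\newcommand{\tN}{\textsf{N}}
\newcommand{\ratmap}{\dashrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Maximal centers via K3 sections]{Maximal centers of $\QQ$-Fano
$3$-fold weighted complete intersections via K3 sections}
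\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okada's theorem on the $85$ families of
anticanonically embedded $\QQ$-Fano $3$-folds of codimension $2$: the
description of the maximal centers of a general member and of their Sarkisov
links, and the resulting division into $19$ birationally rigid and $66$
nonrigid families. The main observation is that every curve of small degree
on a general anticanonical K3 section is cut out by one equation. Adjunction
on this surface replaces the point-by-point study of defining polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The method of maximal singularities goes back to the work of Iskovskikh and
Manin \cite{IM} on quartic $3$-folds. Its usual goal is the following
property, which implies nonrationality.

\begin{Def}
A $\QQ$-Fano variety $X$ is \emph{birationally rigid} if every Mori fiber
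space birational to $X$ is isomorphic to $X$.
\end{Def}

Corti, Pukhlikov and Reid \cite{CPR} established it for general members of
the $95$ families of anticanonically embedded weighted hypersurfaces, and
Cheltsov and Park \cite{CP} for all quasismooth members. In codimension $2$
there are $85$ families \cite[16.7]{IF}, recalled in Section~\ref{sec:table}.
The first is the intersection of a quadric and a cubic, whose general member
is birationally rigid by Iskovskikh and Pukhlikov \cite{IP}. Put
\begin{align*}
I_{br}&=\{1,8,14,20,24,31,37,45,47,51,59,60,64,71,75,76,78,84,85\},\\
I_{dP}&=\{2,4,5,11,12,13\},
\end{align*}
and let $I_F$ consist of the other $60$ numbers. The next two theorems are
due to Okada \cite{O1}.

\begin{Thm}\label{thm:rigid}
Let $X$ be general in family No.~$i$. Then $X$ is birationally rigid for
$i\in I_{br}$, and is not birationally rigid for $i\notin I_{br}$.
\end{Thm}

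\begin{Thm}\label{thm:centers}
Let $X$ be general in family No.~$i$, where $i\ge4$. If $i\in I_F$
$($resp.\ $i\in I_{dP})$, then $X$ is birational to a $\QQ$-Fano weighted
hypersurface $X'\not\cong X$ $($resp.\ to a del Pezzo fibration
$X'/\PP^1)$. Every maximal center of $X$ is a singular point, and each
singular point $p$ has exactly one of the following properties.
\begin{enumerate}
\item It is not a maximal center.
\item It is the center of a Sarkisov link which is a birational involution
of $X$.
\item $i\notin I_{br}$, and $p$ is the center of a Sarkisov link
$X\ratmap X'$.
\end{enumerate}
\end{Thm}

In Nos.~5 and 13 four points satisfy (3), and there $X'/\PP^1$ is understood
up to square equivalence, that is, up to isomorphism of generic fibers. The
four total spaces need not be isomorphic (Remark~\ref{rem:square}). In all
other families $X'$ is a single variety.

We give a new proof of both theorems. As in \cite{O1}, the rigidity of No.~1
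is quoted from \cite{IP}. No result of \cite{O1} or its sequels is used.

Most of \cite{O1} is concerned with exclusion. For each singular point to be
excluded, it finds isolating polynomials or checks that an explicit curve is
irreducible. Nonsingular points take five cases and four further families.
Ahmadinezhad and Zucconi \cite{AZ} studied singular points of the rigid
families by toric $2$-ray games, in order to remove the generality
assumptions. Okada \cite{O3} recently completed the proof for all quasismooth
members of the $18$ rigid families other than No.~1. Both papers build on
\cite{O1}. The present proof is shorter for three reasons.
\begin{itemize}
\item A Noether--Lefschetz statement (Proposition~\ref{prop:NL}) controls the
curves on a K3 surface $S\in|{-K_X}|$. One adjunction inequality then
excludes the singular points, and another excludes the nonsingular points on
$S$. Only No.~60, which has no such $S$, and one point of No.~69 need a few
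separate lines.
\item Nonsingular points on flopping curves are excluded by inversion of
adjunction on a smooth surface, in all four families concerned at once.
\item Links are recognized from the movable cone. We never compute the
anticanonical model attached to an involution, or the singularities of $X'$.
\end{itemize}

Several ideas are borrowed. Test classes and restriction to anticanonical
surfaces come from \cite{CPR}. The movable cone criterion is in
\cite{AZ,O3}, and Lemma~\ref{lem:star}(3) is a variant of
\cite[Lemma~2.19]{O2}. The equation of $X'$ and its symmetric form are those
of \cite{O1}, following \cite{CM,BZ}. Involutions are treated as covering
involutions and fiberwise reflections, as in \cite[Section~4]{CP}. The proof
of Proposition~\ref{prop:NL} adapts the classical infinitesimal argument for
K3 surfaces, and bounding multiplicities by adjunction is familiar from
Seshadri constants \cite{Kn}. The use of $\Cl(S)$ to exclude maximal centers
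seems to be new.

Here \emph{general} means belonging to a nonempty Zariski open subset of the
family. Our subset is defined differently from the one in \cite{O1}, and we
make no claim about special members.

\section{Notation and conventions}\label{sec:notation}

We work over $\CC$. A $\QQ$-Fano variety is $\QQ$-factorial and terminal, of
Picard number one, with $-K$ ample. Throughout,
\[
X=(F_1=F_2=0)\subset\PP(a_0,\dots,a_5),\qquad a_0\le\dots\le a_5,\qquad
\deg F_j=d_j,
\]
is a general member of one of the $85$ families. Put $A=-K_X=\cO_X(1)$, so
that $A^3=d_1d_2/\prod a_k$, and put $\deg C=A\cdot C$ for a curve $C$. A
\emph{form} is a weighted homogeneous polynomial.

The ring $R=\CC[x_0,\dots,x_5]/(F_1,F_2)$ is a $4$-dimensional complete
intersection with an isolated singularity, so it is factorial
\cite[XI, 3.14]{SGA}. Thus $\Cl(X)=\ZZ A$ and $R=\bigoplus H^0(X,kA)$. No
$F_j$ has a linear term, so every coordinate is a prime element of $R$.

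For an extremal divisorial contraction $\varphi\colon Y\to X$ in the Mori
category, $E$ is the exceptional divisor, $B=-K_Y$, and $\varphi^*A$ is again
written $A$. A tilde denotes a strict transform.

Each singular point $p$ is a quotient $\frac1r(1,a,r-a)$. By Kawamata
\cite{Ka}, the only $\varphi$ whose center contains $p$ is the blowup of $p$
with these weights. For it, $B=A-\frac1rE$ and $E^3=r^2/(a(r-a))$. For a form
$f$ let $\nu(f)=r\ord_E(f)$. This is the weighted order of $f$ in the
orbifold chart at $p$, and $\nu(f)\equiv\deg f\pmod r$. If
$\nu(f)\ge\deg f$, then $f$ lifts to a section of $(\deg f)B$.

\begin{Def}
The point $p$ is of type \tL, \tQ\ or \tE\ if, for some ordering
$b_1,b_2,b_3$ of $1,a,r-a$, the weights and degrees are as follows up to
order.
\[
\begin{array}{c|l|l}
&\text{weights}&\text{degrees}\\\hline
\tL&r,\ b_1,\ b_2,\ b_3,\ e_1,\ e_2&r+e_1,\ r+e_2\\
\tQ&r,\ b_1,\ b_2,\ r+b_3,\ e,\ 2b_3&r+e,\ 2r+2b_3\\
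\tE&r,\ b_1,\ b_2,\ r+b_3,\ r+2b_3,\ 3b_3&2r+2b_3,\ 2r+3b_3
\end{array}
\]
It is of type \tN\ if $a_0=1$ and
\begin{equation}\label{eq:N}
ra(r-a)A^3\le1,\qquad 2a(r-a)<2a_1+r.
\end{equation}
\end{Def}

The following facts are read off from the table in Section~\ref{sec:table}.
\begin{enumerate}
\item[(T1)] Every singular point has one of the four types, except the points
of No.~60 and the point of index $5$ of No.~69. Only No.~60 has $a_0>1$.
\item[(T2)] A point of type \tL\ exists if and only if $i\notin I_{br}$. In
that case $d_1=d_2$ if and only if $i\in I_{dP}$.
\item[(T3)] For a point of type \tL, \tQ\ or \tE, at most one weight is a
proper multiple of $r$.
\item[(T4)] Let $i\ge4$. Then $A^3\le8/3$. Moreover $A^3>1$ only for
$i=4,5,6,7,9,11$, and $a_5A^3>4$ only for $i=4,6,9,11$. Each of $A^3>2$ and
$a_4A^3>4$ holds only for $i=4$.
\end{enumerate}

\section{Preliminaries}

\subsection{Generality conditions}\label{sec:general}

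Suppose that $a_0=1$, and put $S=X\cap(x_0=0)$. Deleting $a_0$ turns these
$84$ families into the $84$ families of quasismooth, well formed K3 surfaces
of \cite[13.8]{IF}. Thus $S$ is quasismooth, has Du Val singularities, and
its minimal resolution is a K3 surface.

\begin{Prop}\label{prop:NL}
For general $X$, every irreducible curve $C\subset S$ with $\deg C\le d_1d_2$
is the divisor on $S$ of a form. In particular $\deg C/A^3$ is an integer,
and it is at least $a_1$.
\end{Prop}

\begin{proof}
Curves of bounded degree form a bounded family, so the assertion is a
constructible condition on $(F_1,F_2)$. It therefore suffices to prove that
$\Cl(S)=\ZZ A$ when the coefficients of the equations of $S$ are
algebraically independent over $\QQ$.

Let $V$ be the punctured affine cone over $S$, and $\cS=[V/\CC^*]$. This is a
smooth proper orbifold with trivial canonical bundle, and its line bundles
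are the Weil divisor classes of $S$. Since $H^1(\cO_\cS(k))=0$ for all $k$,
the Euler sequence embeds $H^1(T_\PP|_\cS)$ in $H^2(\cO_\cS)=\CC$. By the
normal bundle sequence, the Kodaira--Spencer classes obtained by varying the
equations form a subspace $U\subset H^1(T_\cS)$ of codimension at most one.

Any first order variation of the coefficients is given by a derivation
$\partial$ of $\CC$ over $\QQ$. The corresponding deformation is the base
change of $\cS$ by $\CC\to\CC[\varepsilon]$,
$c\mapsto c+\varepsilon\,\partial c$. Hence every line bundle $D$ extends to
it. In other words, $c_1(D)$ annihilates $U$ under the perfect pairing
\[
H^1(T_\cS)\times H^1(\Omega^1_\cS)\to H^2(\cO_\cS).
\]
So $c_1(D)$ is proportional to $c_1(A)$. On a K3 surface numerically trivial
divisors are principal, and it follows that $\Cl(S)/\ZZ A=\operatorname{Pic}V$
is a torsion group. The link of a $3$-dimensional isolated complete
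intersection singularity is simply connected \cite{Ha}. Thus $V$ has no
nontrivial connected \'etale cover, and $\operatorname{Pic}V=0$.
\end{proof}

The remaining generality conditions are finitely many open conditions, stated
where they are used. Let $p$ be of type \tL, \tQ\ or \tE. By (T3), some
coordinate $\xi$ of weight $r$ is nonzero at $p$, so a change of coordinates
makes $p$ the $\xi$-vertex. The pairs $(F_1,F_2)$ vanishing at this vertex
form a vector space. Hence the variety of triples $(F_1,F_2,p)$ is
irreducible, and it is generically finite over the family. Consequently a
nonempty open condition on that vector space holds, in suitable coordinates,
at every point of index $r$ of a general $X$.

\subsection{Maximal centers and Sarkisov links}

\begin{Def}[\cite{CPR,O1}]
We call $\varphi\colon Y\to X$ a \emph{maximal singularity}, and $\varphi(E)$
a \emph{maximal center}, if there is a movable system $\cH\subset|nA|$ whose
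canonical threshold $c$ satisfies $1/n>c=a_E(K_X)/\ord_E\cH$.
\end{Def}

A Sarkisov link starting with $\varphi$ consists of a sequence of log flips
$Y\ratmap Y'$ in the Mori category, followed by a $K$-negative extremal
contraction $g$ of $Y'$ that is divisorial or of fiber type. It is determined
by $\varphi$. The two edges of the movable cone of $Y$ are spanned by $A$ and
by the transform $M_0$ of the $g$-pullback of an ample class. Besides the
$3$-fold minimal model program, we use four standard results.
\begin{enumerate}
\item[(S1)] If every maximal singularity of $X$ starts a link from $X$ to $X$,
then $X$ is birationally rigid (\cite{C95}, \cite[Sections~3, 4]{CPR}).
\item[(S2)] If a nonsingular point $p$ is a maximal center for
$\cH\subset|nA|$, then $\mult_p(H_1\cdot H_2)>4n^2$ for general
$H_1,H_2\in\cH$ \cite[Corollary~3.4]{C00}.
\item[(S3)] Let $T$ be a smooth divisor on a smooth variety $W$, and let
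$\Delta\ge0$ not contain $T$. Then $(W,T+\Delta)$ is log canonical at a point
of $T$ if and only if $(T,\Delta|_T)$ is \cite[Theorem~5.50]{KM}.
\item[(S4)] Let $W\to P$ be projective, with $W$ terminal and $K_W$ relatively
nef. Then every birational self-map of $W$ over $P$ is an isomorphism in
codimension one \cite[Theorem~3.52]{KM}.
\end{enumerate}

Consider the following condition on $\varphi$, where $M$ is a positive
rational multiple of a movable linear system on $Y$:
\begin{equation}\tag{$*$}
B\equiv M+\delta A\quad\text{for some $M$ and some }\delta>0.
\end{equation}

\begin{Lem}\label{lem:star}
\begin{enumerate}
\item If $\varphi$ is a maximal singularity or starts a link, then $(*)$
holds.
\item If $(*)$ holds, then $B|_T$ is big for every prime divisor $T\ne E$,
and $N\cdot B^2>0$ for every nef class $N$ with $N\cdot A^2>0$.
\item Let $T\ne E$ be a prime divisor, and let $T'\in|B|$ not contain $T$. If
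$B\cdot C\le0$ for every curve $C\subset T\cap T'$, then $(*)$ fails.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For a maximal singularity, $B\equiv c\tilde\cH+(1-cn)A$. For a link and
$k\gg0$, the class $B+kA$ is ample on $Y$ and $B+kM_0$ is ample on $Y'$. Both
are interior to the movable cone, so $B$ is a positive combination of $A$ and
$M_0$.

(2) The class $M|_T$ is effective and $A|_T$ is big. The cycles $M^2$ and
$M\cdot A$ are effective.

(3) Pull $T'$ back to an effective $\QQ$-divisor $\Delta$ on a resolution of
$T$. Then $\Delta$ is nonpositive on each of its components. The positive
part $P$ of its Zariski decomposition satisfies $0\le P\le\Delta$. Hence
$P^2=P\cdot\Delta\le0$, and $B|_T$ is not big.
\end{proof}

\begin{Lem}\label{lem:weakFano}
Let $\varphi$ be the Kawamata blowup of $p$, and let $B$ be nef and big. The
following are equivalent: {\rm(a)} $(*)$ holds; {\rm(b)} the anticanonical
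morphism of $Y$ contracts no divisor; {\rm(c)} $\varphi$ starts a link;
{\rm(d)} $p$ is a maximal center.
\end{Lem}

\begin{proof}
Lemma~\ref{lem:star} and the ampleness of $B|_E$ give (a)$\Rightarrow$(b),
(c)$\Rightarrow$(a) and (d)$\Rightarrow$(a). If (b) holds, flop the second
extremal ray of $Y$ when it is $K$-trivial, and continue the $2$-ray game by
the minimal model program. This gives (c).

Assume (a), and take $k\gg0$ with $|kB|$ free. Since $Y$ is terminal, the
movable boundary $\frac{1-\varepsilon}k|kB|+\varepsilon M$ is canonical for
small rational $\varepsilon>0$. Write it as $c\tilde\cH$, with
$\cH\subset|nA|$. Then $K_Y+c\tilde\cH\equiv-\varepsilon\delta A$ is the
pullback of $K_X+c\cH$. So $c$ is the canonical threshold of $\cH$, it is
computed by $E$, and $cn=1-\varepsilon\delta<1$.
\end{proof}

\begin{Lem}\label{lem:recognize}
Suppose that $\varphi$ starts a link. Let $\chi\colon Y\ratmap X'$ be a
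birational map to a normal projective variety whose class group has rank one.
If $\chi^{-1}$ contracts no divisor and $\chi$ does not contract $E$, then
the link is $\chi\circ\varphi^{-1}$. In particular $X'$ is $\QQ$-Fano.
\end{Lem}

\begin{proof}
The map $\chi$ contracts exactly one prime divisor $T$. Let $M'$ be the
transform of a general very ample divisor on $X'$. Its multiples are movable
and define $\chi$, whereas $T$ is a fixed component of every multiple of
$M'+\varepsilon T$. So $M'$ spans an edge of the movable cone. It is not the
edge of $A$, because $\chi$ does not contract $E$.
\end{proof}

\subsection{Structure of the proof}

Let $i\ge4$. Curves and nonsingular points are excluded in
Theorems~\ref{thm:curves} and~\ref{thm:smooth}. At a singular point not of
type \tL, \tQ\ or \tE, condition $(*)$ fails (Theorem~\ref{thm:sing}), so the
point is neither a maximal center nor the center of a link. At the other
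singular points $B$ is nef and big, so a link exists exactly when the point
is a maximal center (Lemma~\ref{lem:weakFano}). For types \tQ\ and \tE\ this
link is an involution (Theorem~\ref{thm:inv}). For type \tL\ it always exists
and ends with $X'\not\cong X$ (Theorem~\ref{thm:link} and
Proposition~\ref{prop:indep}). Since a singular point is the center of at
most one link, Theorem~\ref{thm:centers} follows.

By (T2) and (S1), $X$ is then birationally rigid for
$i\in I_{br}\setminus\{1\}$, and \cite{IP} covers $i=1$.
Theorem~\ref{thm:link} also applies to Nos.~2 and 3, so $X$ is not
birationally rigid for any $i\notin I_{br}$. This gives
Theorem~\ref{thm:rigid}.

\section{Links to other Mori fiber spaces}\label{sec:link}

Let $p$ be of type \tL, with $e_1\le e_2$ and $d_j=r+e_j$. Name the
coordinates $\xi$, $u=(u_1,u_2,u_3)$, $y_1,y_2$, in the order of the weights
in the definition. By Section~\ref{sec:general} we may assume that $p$ is the
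$\xi$-vertex and that $\partial(F_1,F_2)/\partial(y_1,y_2)$ is invertible at
$p$. Then $u$ is a system of orbifold coordinates, and
$E=\PP(b_1,b_2,b_3)$.

\begin{Lem}\label{lem:Lform}
We may assume that $F_j=\xi y_j+G_j(u,y_1,y_2)$ for $j=1,2$.
\end{Lem}

\begin{proof}
Expand $y_j$ as a power series in $u$ on the chart $\xi=1$. Subtracting the
terms of weight at most $e_j$, homogenized by $\xi$, we achieve
$\nu(y_j)\ge d_j$. After a linear change of $F_1,F_2$ we have
$F_1=\xi y_1+\xi h(\xi,u)+G_1(u,y_1,y_2)$. Now $\xi y_1$ and $G_1$ have order
at least $d_1$, while $\xi h$ has smaller order unless $h=0$. So $h=0$.
Subtract a multiple of $F_1$ from $F_2$ to remove all monomials divisible by
$\xi y_1$. The same argument then applies to $F_2$.
\end{proof}

Put $g_j=G_j(u,0,0)$. As $y_1,y_2$ are distinct primes of $R$, the locus
$X\cap(y_1=y_2=0)$ is a curve. It is the cone with vertex $p$ over
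$(g_1=g_2=0)$, so $g_1,g_2$ are nonzero and coprime. The leading form of
$y_j$ at $p$ is $-g_j$. Hence the strict transform $T_j$ of $(y_j=0)$ lies in
$|e_jB-E|$, and $T_1\cap T_2$ is the strict transform of that cone.

\begin{Thm}\label{thm:link}
The class $B$ is nef and big, and $p$ is the center of a link. If $e_1<e_2$,
the link ends with the $\QQ$-Fano hypersurface
\[
X'=\bigl(wG_1(u,y_1,y_1w)=G_2(u,y_1,y_1w)\bigr)\subset
\PP(b_1,b_2,b_3,e_1,e_2-e_1).
\]
If $e_1=e_2$, it ends with a del Pezzo fibration $X'\to\PP^1$ given by
$y_2/y_1$. In both cases $X'\not\cong X$.
\end{Thm}

\begin{proof}
The forms $u,y_1,y_2$ lift to sections of multiples of $B$ without common
zeros. The morphism $\psi$ they define is birational onto its image, since
$\xi=-G_j/y_j$. The curves it contracts are the components of $T_1\cap T_2$.
So the link exists by Lemma~\ref{lem:weakFano}.

Let $e_1<e_2$, and let $R'$ be the coordinate ring of $X'$. Setting
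$w=y_2/y_1$ identifies $R'[1/y_1]$ with the factorial ring $R[1/y_1]$. Also
$R'/(y_1)=\CC[u,w]/(wg_1-g_2)$ is a domain. By Nagata's criterion $R'$ is
factorial. The map $\chi\colon Y\ratmap X'$ is an isomorphism over
$(y_1\ne0)$, and it sends $E$ birationally onto $(y_1=0)$ by
$u\mapsto(u:0:g_2/g_1)$. So Lemma~\ref{lem:recognize} applies. Since some
$b_k$ equals $1$, the group $\CC^*$ acts freely in codimension one on
$\operatorname{Spec}R'$. Thus $R'$ is the section ring of the ample generator
of $\Cl(X')$. It has five generators while $R$ needs six, so $X'\not\cong X$.

Let $e_1=e_2$, and let $T$ be a general member of the pencil spanned by
$T_1,T_2$. It is a prime divisor. For a section $f$ of $kT$, the function
$f/y_1^k$ on $T$ has poles only along curves contracted by the birational
morphism $\psi|_T$. It is therefore constant. So every $|kT|$ is composed
with the pencil, and $T$ spans the second edge of the movable cone. The link
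thus ends with a Mori fiber space over $\PP^1$, which has Picard number two.
\end{proof}

\begin{Prop}\label{prop:indep}
The target $X'$ is the same for all points of type \tL\ on $X$, up to square
equivalence in Nos.~$5$ and $13$ and up to isomorphism otherwise.
\end{Prop}

\begin{proof}
Let $e_1<e_2$, and suppose that $e_2\ge r$. Then $G_1$ is at most linear and
$G_2$ at most quadratic in $y_2$. After changing $\xi$,
\[
F_1=\xi y_1+y_2h+f,\qquad F_2=\xi y_2-g,\qquad f,g,h\in\CC[u,y_1].
\]
By quasismoothness at the $y_2$-vertex $p'$, the form $h$ can serve as a
coordinate. So these equations have the shape of Lemma~\ref{lem:Lform} at
$p'$ too, with $(\xi,y_1)$ and $(y_2,h)$ interchanged. For both points the
target is
\[
y_1hw^2+fw+g=0.
\]
If $r<a_5$, then $e_2=a_5$ because all $b_k<r$. So $p$ has the same target as
a point of index $a_5$. There is only one point of that index, unless
$r=e_2=a_5$, in which case $p$ and $p'$ are the only two.

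Let $e_1=e_2$. In Nos.~2, 4, 11 and 12 the only point of type \tL\ is the
$x_5$-vertex. In Nos.~5 and 13 we have $e_1=e_2=r$, and $u$ consists of the
coordinates of smaller weight, whichever $p$ is chosen. The divisor $T$ is
negative on the flopping curves and has no other base curves. So it is nef on
the flop of $Y$, and this flop is $X'$. As $-K$ is ample on the generic
fiber, that fiber is the normalization of the surface
\[
(G_2-\lambda G_1)(u,y_1,\lambda y_1)=0
\]
over $\CC(\lambda)$. This equation is quadratic in $y_1$, with leading
coefficient in $\CC(\lambda)^*$ for general $X$. So the surface is a double
cover of $\PP(b_1,b_2,b_3)$. Up to a constant, its discriminant is the
determinant of $F_2-\lambda F_1$, viewed as an inhomogeneous quadric in
$\xi,y_1,y_2$. That determinant does not depend on $p$.
\end{proof}

\begin{Rem}\label{rem:square}
Square equivalence cannot be replaced by isomorphism. The big edge of the
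movable cone of a fibration $X'$ recovers the pair $(X,p)$, so isomorphic
targets would give an automorphism of $X$ moving one point to another. A
general member of No.~5 is given by $F_1=\sum z_k^2+f$ and
$F_2=\sum(\lambda_kz_k^2+q_kz_k)+g$, with $k=1,2,3$ and general ternary forms
$f,g,q_k$. An automorphism permutes the three members $F_2-\lambda_kF_1$ of
the pencil, hence the three conics $q_k=0$. So it is trivial on $\PP^2$ and
on the pencil, and then $f\ne0$ and $q_k\ne0$ force it to be the identity.
\end{Rem}

\section{Birational involutions}

Let $p$ be of type \tQ\ or \tE. Name the coordinates
$\xi,u_1,u_2,\eta,\zeta,y$, in the order of the weights in the definition,
with $p$ the $\xi$-vertex.

\begin{Lem}\label{lem:QEform}
The coordinates can be chosen as follows.
\begin{itemize}
\item In type \tQ, the forms $u_1,u_2,y,\zeta$ lift to sections of multiples
of $B$ with no common zero on $Y$.
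\item In type \tE, the forms $u_1,u_2,y$ lift to sections of multiples of $B$
whose only common zero is the $\zeta$-vertex $q$. They are orbifold
coordinates at $q$.
\end{itemize}
\end{Lem}

\begin{proof}
We shall assume that a Jacobian minor and a few coefficients are nonzero.
These are rational functions of $(F_1,F_2)$, and they are nonzero for the
pairs
\[
\tQ\colon\ (\xi\zeta,\ \xi^2y+\eta^2),\qquad
\tE\colon\ (\xi\zeta+\eta^2,\ \xi^2y+\eta\zeta).
\]
So the assumptions are justified by Section~\ref{sec:general}.

First, $u_1,u_2,\eta$ are orbifold coordinates at $p$, of weights
$b_1,b_2,b_3$. A monomial in them that is at most linear in $\eta$ has degree
at most its weight plus $r$. Consider a term of weight less than $\deg y$ in
the expansion of $y$. Its weight is at most $\deg y-r<2b_3$. So it is at most
linear in $\eta$, and can be homogenized by $\xi$ and subtracted from $y$.
Thus we may assume $\nu(y)\ge\deg y$. By generality, equality holds and the
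leading form of $y$ contains $\eta^2$ in type \tQ\ and $\eta^3$ in type \tE.
Hence $u_1,u_2,y$ have no common zero on $E$.

In type \tQ\ we can therefore expand $\zeta$ in the monomials
$u_1^{k_1}u_2^{k_2}y^l\eta^m$ with $m\le1$. A term of weight less than $e$
has weight at most $e-r$, hence degree at most $e$. Subtracting such terms
gives $\nu(\zeta)\ge e$. On the line $u_1=u_2=y=\zeta=0$ the equation $F_2$
is a nonzero multiple of $\eta^2$, so this line meets $X$ only at $p$.

In type \tE, the equations restrict on the plane $u_1=u_2=y=0$ to
$\alpha\xi\zeta+\beta\eta^2$ and $\gamma\eta\zeta$, with
$\alpha\beta\gamma\ne0$. Indeed, the only other monomials of these degrees
are powers of $\xi$ and, if $r=2$, the monomial $\xi^2\eta$. The former are
absent because $p\in X$. The latter is absent because the expansions of $y$
and $\zeta$ have no term $\eta$. So the plane meets $X$ only at $p$ and $q$,
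and it does so transversally at $q$.
\end{proof}

\begin{Thm}\label{thm:inv}
The class $B$ is nef and big. If $p$ is a maximal center, then the link
centered at $p$ is a birational involution of $X$.
\end{Thm}

\begin{proof}
We construct a birational involution $\tau$ of $Y$ which is an isomorphism in
codimension one, and show that $(*)$ implies $\tau(E)\ne E$. The theorem then
follows from Lemma~\ref{lem:weakFano} and from Lemma~\ref{lem:recognize} with
$\chi=\varphi\circ\tau$.

\emph{Type \tQ.} Lemma~\ref{lem:QEform} gives a morphism
$\pi\colon Y\to\PP(b_1,b_2,2b_3,e)$ with $\pi^*\cO(1)=B$. Since
\[
B^3=\frac{r+e}{re\,b_1b_2b_3}-\frac1{rb_1b_2b_3}=\frac1{e\,b_1b_2b_3},
\]
it is generically finite of degree two. Let $\tau$ be the covering
involution, to which (S4) applies. Under $(*)$, the morphism $\pi$ contracts
no divisor. If $\tau(E)=E$, then the pullback of $\pi(E)$ is supported on
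$E$. So $E$ is proportional to $B$, which is false.

\emph{Type \tE.} The class $B$ is nef, since the base locus of a multiple is
at most the point $q$. Let $W\to Y$ be the Kawamata blowup of $q$, with
exceptional divisor $O$. Its weights are the degrees of $u_1,u_2,y$. So these
forms define a morphism $\pi\colon W\to P=\PP(b_1,b_2,3b_3)$ with
$\pi^*\cO(1)=-K_W$, and $O$ is a section. In particular $B^3>(-K_W)^3=0$, and
the generic fiber is an elliptic curve with origin $O$. Let $\tau$ be its
inversion. By (S4) it is an isomorphism in codimension one of $W$. It
preserves $O$, so the same holds on $Y$.

Assume $(*)$, and let $T\subset W$ be a prime divisor not dominating $P$. Then
$T\ne E$, as $\pi|_E$ is finite. If $T$ were disjoint from $O$, then
$B|_T=\pi^*\cO(1)|_T$ would not be big. So $T\cap O$ is a curve, and $T$
contains the part of $O$ over the curve $\pi(T)$. Since $O$ is a section and
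$W$ and $P$ have isolated singularities, $\pi$ is smooth at a general point
of $T\cap O$. Hence $T$ is the only prime divisor over $\pi(T)$, and it is
proportional to $K_W$.

On the generic fiber, $E+\tau(E)$ is linearly equivalent to a multiple of
$O$. By the last paragraph, the class of $E+\tau(E)$ lies in the span of $O$
and $K_W$. The class of $E$ does not, so $\tau(E)\ne E$.
\end{proof}

\section{Exclusion of curves}

From now on $i\ge4$. We first describe a general member of No.~4:
\[
zl_1+yf_2+f_4=zl_2+y^2+yh_2+h_4=0\quad\text{in }\PP(1,1,1,1,2,3).
\]
Here $y,z$ have weights $2,3$, the coefficients are forms in $x_0,\dots,x_3$,
and $l_1,l_2$ are linear. We may assume that $l_1,l_2,f_2,f_4$ have no common
zero in $\PP^3$. Let $\pi\colon X\setminus\operatorname{Sing}X\to\PP^3$ be
the projection.

\begin{Lem}\label{lem:no4}
In No.~$4$, the matrix $\partial(F_1,F_2)/\partial(y,z)$ is nonzero at every
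nonsingular point. A fiber of $\pi$ is either of length at most $2$, or a
smooth irreducible curve whose closure has degree $1/3$ or $2/3$.
\end{Lem}

\begin{proof}
The matrix has $l_1,l_2,f_2$ among its entries, and their vanishing on $X$
forces $f_4=0$. Fix a point of $\PP^3$. If $l_1\ne0$ there, the fiber has
length $2$. If $l_1=0$ and $f_2\ne0$, then $y$ is determined, and the fiber
is empty, a point or a $z$-line. If $l_1=f_2=0$ and the fiber is nonempty,
then $l_2\ne0$ and the fiber is the parabola $F_2=0$. In $\PP(1,2,3)$ the
line has degree $2/6$ and the parabola has degree $4/6$.
\end{proof}

\begin{Thm}\label{thm:curves}
No curve on $X$ is a maximal center.
\end{Thm}

\begin{proof}
Let $\Gamma$ be a maximal center, of degree $d$. By Kawamata's theorem it
lies in the nonsingular locus, so $d$ is an integer. Since
$\mult_\Gamma\cH>n$, intersecting two members of $\cH$ gives $d<A^3$. By
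(T4), $i\in\{4,5,6,7,9,11\}$, and $d=1$ except that $d=2$ is possible in
No.~4. The extraction $\varphi$ is the blowup of the symbolic powers of the
ideal of $\Gamma$. It is the ordinary blowup whenever $\Gamma$ is a local
complete intersection.

In these six families, set the coordinates of weight one equal to zero. The
general equations then force the nonvanishing coordinates to have weights
with a common factor. So $|A|$ has no base point on the nonsingular locus. It
maps $\Gamma$ isomorphically onto a line or a conic, or two-to-one onto a
line.

In the first two cases, each coordinate restricts on $\Gamma$ to a polynomial
in those of weight one. So the ideal of $\Gamma$ is generated in degrees at
most $a_5$, and $a_5A-E$ is nef. From $A^2\cdot E=0$, $A\cdot E^2=-d$ and
$E^3=2-d$ we get
\begin{equation}\label{eq:curve}
(lA-E)\cdot B^2=l(A^3-d)-d-2.
\end{equation}
For $l=a_5$ this is negative unless $i=4$ and $d=1$. By
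Lemma~\ref{lem:star}, we are left with No.~4 and the case where $\pi(\Gamma)$
is a line $\ell$.

Let $T,T'\in|A|$ be cut out by two general planes through $\ell$. By the first
assertion of Lemma~\ref{lem:no4}, at each point of $\Gamma$ one of them is
smooth. Hence $\Gamma$ is a local complete intersection,
$\tilde T,\tilde T'\in|B|$, and $\tilde T\cap\tilde T'$ contains no fiber of
$E\to\Gamma$. Write
\[
\tilde T\cdot\tilde T'=Z+\textstyle\sum m_k\tilde V_k,
\]
where the components of $Z$ dominate $\ell$ and the $V_k$ are closures of
one-dimensional fibers of $\pi$ over $\ell$. These fibers are irreducible, so
each $V_k$ meets $\Gamma$. Thus $B\cdot\tilde V_k\le\deg V_k-1<0$.

Since $\varphi_*(\tilde T\cdot\tilde T')=T\cdot T'-\Gamma$, the cycle $Z$ has
degree at most $2-d$ over $\ell$. Suppose $Z\ne0$. Then $d=1$, and $Z$ is
irreducible and reduced with $A\cdot Z\ge1$. As $A\cdot B^2=5/3$, we get
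$\sum m_k\deg V_k\le2/3$. Moreover $\Gamma$ is a section over $\ell$, so
$B\cdot\tilde V_k=\deg V_k-1\ge-2\deg V_k$. By \eqref{eq:curve},
$B^3=-4/3$, and therefore
\[
B\cdot Z=B^3-\textstyle\sum m_k\,B\cdot\tilde V_k\le-\frac43+\frac43=0.
\]
In every case Lemma~\ref{lem:star}(3) gives a contradiction.
\end{proof}

\section{Exclusion of nonsingular points}

In Nos.~4, 6, 9 and 11 the $x_5$-vertex $q$ is of type \tL. We call a curve
contracted by the projection from $q$ a \emph{flopping line}.

\begin{Lem}\label{lem:lines}
In these four families, a nonsingular point $p$ on a flopping line $L$ with
$x_0(p)\ne0$ is not a maximal center.
\end{Lem}

\begin{proof}
Use the notation of Section~\ref{sec:link} for the Kawamata blowup $Y$ of
$q$. The forms $g_1,g_2$ are general, of degrees $(4,4)$ or $(4,5)$ on
$\PP(1,1,2)$, $(5,6)$ on $\PP(1,1,3)$, or $(6,6)$ on $\PP(1,2,3)$. By
Bertini's theorem their zero loci meet transversally at smooth points of $E$.
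Hence $Y,T_1,T_2$ are smooth along $\tilde L$, the surfaces $T_1,T_2$ meet
transversally along it, and $E\cdot\tilde L=1$, $B\cdot\tilde L=0$.

Suppose that $p$ is the center of a maximal singularity of $\cH$, with
exceptional divisor $G$. Put $D=cH$ for a general $H\in\cH$, and
\[
\tilde D\equiv tA-\mu E,\qquad t=cn<1,\qquad\gamma=\mult_LD.
\]
Then $\gamma\le1$, because $(X,c\cH)$ is canonical. Also $\gamma\le r\mu$,
because $D$ has multiplicity at least $\gamma$ at the origin of the orbifold
chart at $q$.

Let $T$ be the strict transform of $(y_2=\lambda x_0^{e_2-e_1}y_1)$ for
general $\lambda$. It is smooth along $\tilde L$, and
$(\tilde L^2)_T=T_1\cdot\tilde L=-1$. Since $\lambda$ is general,
$\tilde D|_T=\gamma\tilde L+\Delta$ with $\Delta\ge0$ not containing
$\tilde L$. Then
\[
\Delta\cdot\tilde L=\frac tr-\mu+\gamma
\le\frac tr+\gamma\Bigl(1-\frac1r\Bigr)<1.
\]
Take a surface $H'$ through $p$ not containing $\tilde L$, and a small
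$\varepsilon>0$. By (S3) the pair $(T,\tilde L+\Delta+\varepsilon H'|_T)$ is
log canonical at $p$. By $\gamma\le1$ and (S3) again, so is
$(Y,T+\tilde D+\varepsilon H')$. But $G$ has discrepancy $0$ for $(X,D)$, so
its discrepancy for the last pair is at most $-1-\varepsilon$. This is a
contradiction.
\end{proof}

\begin{Thm}\label{thm:smooth}
No nonsingular point of $X$ is a maximal center.
\end{Thm}

\begin{proof}
Let $p$ be such a center. The cycle $H_1\cdot H_2$ has degree $n^2A^3$. So by
(S2) there is an irreducible curve $C$ with
\begin{equation}\label{eq:mult}
m:=\mult_pC>4\deg C/A^3.
\end{equation}

In No.~60, choose $j$ with $x_j(p)\ne0$. Some form
$x_l^{a_j}-\alpha x_j^{a_l}$ vanishes at $p$ but not on $C$. Hence
$m\le42\deg C$, contrary to $4/A^3=120$. So let $a_0=1$.

\emph{Suppose $p\in S$.} Then $C\subset S$, since otherwise
$m\le S\cdot C=\deg C$. Put $k=\deg C/A^3$, so that $k<m/4$. Adjunction on
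the minimal resolution of $S$ and the Hodge index theorem give
\[
m(m-1)-2\le\tilde C^2\le C^2\le k^2A^3<m^2/6.
\]
Thus $m\le2$ and $k<1/2$, contradicting Proposition~\ref{prop:NL}.

\emph{Suppose $p\notin S$.} Let $j$ be the least index for which
$x_j/x_0^{a_j}$ is nonconstant on $C$. Some form $x_j-\alpha x_0^{a_j}$
vanishes at $p$ but not on $C$. So $m\le a_j\deg C$, and $a_jA^3>4$. By (T4),
either $C$ is a flopping line in No.~4, 6, 9 or 11, or $i=j=4$. The first
case is excluded by Lemma~\ref{lem:lines}. In the second, $C$ is the closure
of a fiber of $\pi$. Lemma~\ref{lem:no4} gives $m=1$, and \eqref{eq:mult}
gives $\deg C<2/3$. So $C$ is a $z$-line, contrary to $j=4$.
\end{proof}

\section{Exclusion of singular points}

\begin{Prop}\label{prop:N}
Condition $(*)$ fails at every point $p$ of type \tN.
\end{Prop}

\begin{proof}
Put $\rho=ra(r-a)$. Since $S$ is quasismooth, $x_0$ is an orbifold coordinate
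at $p$, and $p\in S$ is of type $\frac1r(a,r-a)$. For a curve $C\subset S$
let $v(C)\in\ZZ$ be the order of its equation in the orbifold chart, for the
weights $a,r-a$. Put $k(C)=\deg C/A^3$. Both functions are additive. Since
$(\prod a_j)A$ is Cartier, $k(C)\in\frac1{d_1d_2}\ZZ$.

If $(*)$ holds, a general member of the movable system gives a form $f$, not
vanishing on $S$, with $\nu(f)>\deg f$. Restriction to $S$ does not decrease
the order. So some irreducible component $C$ of $S\cap(f=0)$ has $v>k$, where
$v=v(C)$ and $k=k(C)$.

The blowup of $p\in S$ with weights $\frac1r(a,r-a)$ is crepant, and its
exceptional curve has self-intersection $-r/(a(r-a))$. The result is again a
K3 surface with Du Val singularities, so every irreducible curve on it has
square at least $-2$. The Hodge index theorem and the first inequality of
\eqref{eq:N} give
\[
-2\le\tilde C^2=C^2-\frac{v^2}\rho\le k^2A^3-\frac{v^2}\rho
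\le\frac{k^2-v^2}\rho.
\]
That is,
\begin{equation}\label{eq:key}
(v-k)(v+k)\le2\rho.
\end{equation}
As $v-k\ge1/(d_1d_2)$, we get $k<\rho d_1d_2$, and so
$\deg C\le k/\rho<d_1d_2$. By Proposition~\ref{prop:NL}, $C$ is cut out by a
form of degree $k\ge a_1$. Therefore $v\equiv k\pmod r$, and $v\ge k+r$. Now
\eqref{eq:key} yields $2a_1+r\le2a(r-a)$, contradicting \eqref{eq:N}.
\end{proof}

\begin{Thm}\label{thm:sing}
Condition $(*)$ fails at every singular point not of type \tL, \tQ\ or \tE.
\end{Thm}

\begin{proof}
By (T1) and Proposition~\ref{prop:N}, only two families remain.

\emph{No.~$60$: $X_{12,14}\subset\PP(2,3,4,5,6,7)$.} Put
$\theta=1/(ra(r-a)A^3)$, which is $15,5,1$ for $r=2,3,5$. The class
$N=\theta A-\frac1rE$ satisfies $N\cdot B^2=0$. A curve on which $N$ is
negative is not contained in $E$, and every form $f$ with
$\deg f\le\theta\nu(f)$ vanishes on it. Since $\nu(f)\equiv\deg f\pmod r$,
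this applies to the coordinates of weights $\{3,5,7\}$, $\{2,4,5\}$ and
$\{2,3,4\}$ respectively. Each triple vanishes only at singular points of
$X$, because $x_5^2$ occurs in $F_2$ and $x_4^2$ occurs in $F_1$. So $N$ is
nef, and Lemma~\ref{lem:star}(2) applies.

\emph{No.~$69$: $X_{14,16}\subset\PP(1,1,5,7,8,9)$, with $r=5$.} In suitable
coordinates $x_0,x_1,y,z,s,t$ the point is the $y$-vertex, and
\[
F_1=yt+z^2+\cdots,\qquad F_2=y^3x_1+zt+s^2+\cdots.
\]
The omitted terms lie in $(x_0,x_1)$ and do not include $y^3x_0$ or $y^3x_1$.
The orbifold coordinates $x_0,z,s$ have weights $1,2,3$. The expansion of
$x_1$ has no linear term and contains $s^2$. So $\nu(x_1)=6$, and the leading
form of $x_1$ is prime to $x_0$. Let $T'\in|B|$ and $T\in|B-E|$ be the strict
transforms of $(x_0=0)$ and $(x_1=0)$. Then $T\cap T'$ is the strict
transform of the irreducible curve $x_0=x_1=yt+z^2=zt+s^2=0$. Since
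\[
B\cdot T\cdot T'=\tfrac4{45}-\tfrac15<0,
\]
Lemma~\ref{lem:star}(3) applies.
\end{proof}

\section{The table}\label{sec:table}

We list the families of \cite[16.7]{IF}, with the indices $r$ of their
singular points. A letter gives the type of the point. An index without a
letter stands for $\frac1r(1,1,r-1)$, except that $5'$ stands for
$\frac15(1,2,3)$. Outside Nos.~60 and 69 these unlettered points are of type
\tN. For them, \eqref{eq:N} reads as follows.
\[
\begin{array}{c|ccccccccc}
\text{point}&2&3&4&5&5'&6&7&8&9\\\hline
1/A^3\ge&2&6&12&20&30&30&42&56&72\\
a_1\ge&1&1&2&2&4&3&3&4&4
\end{array}
\]
For comparison with the table of \cite{O1}, note that the point of index $3$
of No.~33 is of type \tQ, and that No.~67 has no point of index $2$.

{\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{longtable}{rllll|rllll}
No.&degrees&weights&$A^3$&points&No.&degrees&weights&$A^3$&points\\\hline
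\endhead
1&2,3&1,1,1,1,1,1&6&--&44&10,12&1,2,3,5,5,7&4/35&5\tL, 7\tL\\
2&3,3&1,1,1,1,1,2&9/2&2\tL&45&10,12&1,2,4,5,5,6&1/10&2, 5\tQ\\
3&3,4&1,1,1,1,2,2&3&2\tL&46&10,12&1,3,3,4,5,7&2/21&3, 7\tL\\
4&4,4&1,1,1,1,2,3&8/3&3\tL&47&10,12&1,3,4,4,5,6&1/12&2, 3, 4\\
5&4,4&1,1,1,2,2,2&2&2\tL&48&11,12&1,1,4,5,6,7&11/70&2, 5\tL, 7\tL\\
6&4,5&1,1,1,2,2,3&5/3&2\tL, 3\tL&49&10,14&1,1,2,5,7,9&2/9&9\tL\\
7&4,6&1,1,1,2,3,3&4/3&3\tL&50&10,14&1,2,3,5,7,7&2/21&3, 7\tL\\
8&4,6&1,1,2,2,2,3&1&2\tQ&51&10,14&1,2,4,5,6,7&1/12&2, 4, 6\tQ\\
9&5,6&1,1,1,2,3,4&5/4&2\tL, 4\tL&52&10,15&1,2,3,5,7,8&5/56&2, 7\tL, 8\tL\\
10&5,6&1,1,2,2,3,3&5/6&2\tQ, 3\tL&53&12,13&1,3,4,5,6,7&13/210&2, 3, 5\tE, 7\tL\\
11&6,6&1,1,1,2,3,5&6/5&5\tL&54&12,14&1,1,3,4,7,11&2/11&11\tL\\
12&6,6&1,1,2,2,3,4&3/4&2\tQ, 4\tL&55&12,14&1,1,4,6,7,8&1/8&2, 4\tQ, 8\tL\\
13&6,6&1,1,2,3,3,3&2/3&3\tL&56&12,14&1,2,3,4,7,10&1/10&2, 10\tL\\
14&6,6&1,2,2,2,3,3&1/2&2&57&12,14&1,2,3,5,7,9&4/45&3, 5\tL, 9\tL\\
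15&6,7&1,1,2,2,3,5&7/10&2\tQ, 5\tL&58&12,14&1,3,4,5,7,7&2/35&5\tQ, 7\tL\\
16&6,7&1,1,2,3,3,4&7/12&2\tE, 3\tL, 4\tL&59&12,14&1,4,4,5,6,7&1/20&2, 4, 5\\
17&6,8&1,1,1,3,4,5&4/5&5\tL&60&12,14&2,3,4,5,6,7&1/30&2, 3, $5'$\\
18&6,8&1,1,2,3,3,5&8/15&3\tL, 5\tL&61&12,15&1,1,4,5,6,11&3/22&2, 11\tL\\
19&6,8&1,1,2,3,4,4&1/2&2, 4\tL&62&12,15&1,3,4,5,6,9&1/18&2, 3, 9\tL\\
20&6,8&1,2,2,3,3,4&1/3&2, 3\tQ&63&12,15&1,3,4,5,7,8&3/56&4, 7\tL, 8\tL\\
21&6,9&1,1,2,3,4,5&9/20&2, 4\tL, 5\tL&64&12,16&1,2,5,6,7,8&2/35&2, 5\tQ, 7\tQ\\
22&7,8&1,1,2,3,4,5&7/15&2, 3\tL, 5\tL&65&14,15&1,2,3,5,7,12&1/12&2, 3, 12\tL\\
23&6,10&1,1,2,3,5,5&2/5&5\tL&66&14,15&1,2,5,6,7,9&1/18&2, 6\tQ, 9\tL\\
24&6,10&1,2,2,3,4,5&1/4&2, 4\tQ&67&14,15&1,3,4,5,7,10&1/20&4, 5\tQ, 10\tL\\
25&8,9&1,1,2,3,4,7&3/7&2, 7\tL&68&14,15&1,3,5,6,7,8&1/24&3, 6\tE, 8\tL\\
26&8,9&1,1,3,4,4,5&3/10&4\tL, 5\tL&69&14,16&1,1,5,7,8,9&4/45&$5'$, 9\tL\\
27&8,9&1,2,3,3,4,5&1/5&2, 3\tE, 5\tL&70&14,16&1,3,4,5,7,11&8/165&3, 5\tQ, 11\tL\\
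28&8,10&1,1,2,3,5,7&8/21&3\tL, 7\tL&71&14,16&1,4,5,6,7,8&1/30&2, 4, $5'$, 6\\
29&8,10&1,1,2,4,5,6&1/3&2, 6\tL&72&15,16&1,2,3,5,8,13&1/13&2, 13\tL\\
30&8,10&1,1,3,4,5,5&4/15&3\tQ, 5\tL&73&15,16&1,3,4,5,8,11&1/22&4, 11\tL\\
31&8,10&1,2,3,4,4,5&1/6&2, 3, 4\tQ&74&14,18&1,2,3,7,9,11&2/33&3, 11\tL\\
32&9,10&1,1,2,3,5,8&3/8&2, 8\tL&75&14,18&1,2,6,7,8,9&1/24&2, 3, 8\tQ\\
33&9,10&1,1,3,4,5,6&1/4&3\tQ, 4\tL, 6\tL&76&12,20&1,4,5,6,7,10&1/35&2, 5, 7\tQ\\
34&9,10&1,2,2,3,5,7&3/14&2, 7\tL&77&16,18&1,1,6,8,9,10&1/15&2, 3, 10\tL\\
35&9,10&1,2,3,4,5,5&3/20&2, 4\tQ, 5\tL&78&16,18&1,4,6,7,8,9&1/42&2, 3, 4, 7\\
36&8,12&1,1,3,4,5,7&8/35&5\tL, 7\tL&79&18,20&1,4,5,6,9,14&1/42&2, 3, 14\tL\\
37&8,12&1,2,3,4,5,6&2/15&2, 3, 5\tQ&80&18,20&1,4,5,7,9,13&2/91&7\tQ, 13\tL\\
38&9,12&1,2,3,4,5,7&9/70&2, 5\tL, 7\tL&81&18,20&1,5,6,7,9,11&4/231&3, 7\tE, 11\tL\\
39&10,11&1,2,3,4,5,7&11/84&2, 3, 4\tQ, 7\tL&82&18,22&1,2,5,9,11,13&2/65&5, 13\tL\\
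40&10,12&1,1,3,4,5,9&2/9&3\tQ, 9\tL&83&20,21&1,3,4,7,10,17&1/34&2, 17\tL\\
41&10,12&1,1,3,5,6,7&4/21&3\tE, 7\tL&84&18,30&1,6,8,9,10,15&1/120&2, 3, 5, 8\\
42&10,12&1,1,4,5,6,6&1/6&2, 6\tL&85&24,30&1,8,9,10,12,15&1/180&2, 3, 4, $5'$, 9\\
43&10,12&1,2,3,4,5,8&1/8&2, 4\tQ, 8\tL&&&&&\\
\end{longtable}}

\end{document}
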